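\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Multi-bump standing waves: a short proof]{Multi-bump standing waves at a topologically nontrivial potential well: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
\[
-\e^2\Delta v+V(x)v=f(v)\quad\text{in }\R^N,
\]
where $f$ is a nonlinearity of Berestycki--Lions type. Jin proved that any prescribed number of bumps can concentrate at a potential well which is a closed topological manifold, or a polyhedron with nonzero top homology. We give a short proof of this theorem. It needs no asymptotic interaction estimate, no exponential decay, no tail minimizing operator and no penalization, and it treats both kinds of wells by one argument. It also removes the assumption $f(t)=o(t^{1+q_0})$ at the origin.
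\end{abstract}
\maketitle

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation in the semiclassical regime are described by the problem
\begin{equation}\label{SPP}
\e^2\Delta v-V(x)v+f(v)=0,\quad v>0\ \text{ in }\R^N,\qquad v(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
where $\e>0$ is small. Our assumptions on the potential are
\begin{enumerate}[(V1)]
\item $V$ is continuous and bounded, and $V_0=\inf_{\R^N}V>0$;
\item $m=\inf_OV<\inf_{\partial O}V$ for some bounded domain $O$.
\end{enumerate}
The compact set $\M=\{x\in O\mid V(x)=m\}$ is the potential well. A bump located near $\M$ is modelled on a solution of
\begin{equation}\label{lim}
-\Delta u+mu=f(u),\qquad u\in H^1(\R^N).
\end{equation}
By Berestycki and Lions \cite{BL}, this equation has a positive least energy solution when
\begin{enumerate}[(f1)]
\item $f$ is continuous and $f(t)=o(t)$ as $t\to0$;
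\item $|f(t)|\le \bar C(1+t^p)$ for $t\ge0$, with $1<p<\frac{N+2}{N-2}$;
\item $F(t_0)>\frac m2t_0^2$ for some $t_0>0$, where $F(t)=\int_0^tf$.
\end{enumerate}

Single-peak solutions of \eqref{SPP} were found by Floer and Weinstein \cite{FW} by a Lyapunov--Schmidt reduction, and by Rabinowitz \cite{R} and del Pino and Felmer \cite{DF} by variational methods. Byeon and Jeanjean \cite{BJ} constructed them under (f1)--(f3) alone. Byeon and Tanaka \cite{BT} obtained clusters of peaks at non-minimal critical points of $V$ under the further condition
\begin{enumerate}
\item[(f4)] $f\in C^1(\R)$, and $f(t)=o(t^{1+q_0})$ as $t\to0$ for some $q_0\in(0,1)$.
\end{enumerate}

Positive bumps attract each other, and they cannot cluster at a nondegenerate minimum of $V$ \cite{KW}. Several bumps can nevertheless share a well if they are kept apart by symmetry \cite{B,W} or by the topology of $\M$ \cite{DLY}. Jin \cite{J} proved a general result of the second kind. He assumed (f1)--(f4) and one of the following conditions, in which $1\le d\le N-1$:
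\begin{enumerate}[(M1)]
\item $\M$ is homeomorphic to a finite polyhedron of dimension $d$, and $H_d(\M;\Z_2)\ne0$;
\item $\M$ is a compact connected topological $d$-manifold without boundary.
\end{enumerate}
Our purpose is to give a short proof of Jin's theorem \cite[Theorem 1.1]{J}. Only the first half of (f4) will be needed.

\begin{thm}\label{main}
Let $N\ge3$ and $\ell\in\N$. Assume {\rm(V1)--(V2)}, {\rm(f1)--(f3)}, $f\in C^1(\R)$, and either {\rm(M1)} or {\rm(M2)}. Then for all small $\e>0$, problem \eqref{SPP} has a solution $v_\e$ with exactly $\ell$ peaks $x_\e^1,\dots,x_\e^\ell$, and
\[
\dist(x_\e^j,\M)\to0,\qquad |x_\e^i-x_\e^j|/\e\to\infty\quad(i\ne j)\qquad\text{as }\e\to0.
\]
Moreover, every sequence $\e\to0$ has a subsequence along which
\[
\Big\|v_\e(\e\,\cdot)-\sum_{j=1}^\ell W_j(\cdot-x_\e^j/\e)\Big\|_{H^1(\R^N)}\to0
\]
for some positive least energy solutions $W_1,\dots,W_\ell$ of \eqref{lim}.
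\end{thm}

In \cite{J} the peaks are counted through the last formula. We prove in addition that each $x_\e^j$ is a local maximum point of $v_\e$ and that every local maximum point lies within $o(\e)$ of one of them. This is what ``exactly $\ell$ peaks'' means here. If $V$ is locally H\"older continuous, we show that there are no other local maximum points at all.

Like \cite{BJ,BT,J}, and following \cite{CR}, we deform a family of test functions inside a neighborhood of the expected solutions. From \cite{BT,J} we also keep the parametrization by positions and dilations, the Pohozaev constraint, the local centers of mass, and the use of radial symmetry to separate the bumps. The proof is shortened in three places.

First, the test functions in \cite{J} are sums of ground states, and their attraction is expressed by the interaction estimate \cite[Proposition 10.1]{BT}. We take the \emph{maximum} of the ground states. This discards a part of each tail, and tails have positive energy, so the estimate becomes immediate (Lemma \ref{max}). Maxima of bumps are familiar from the method of Cerami, Passaseo and Solimini \cite{CPS}; see in particular Molle and Passaseo \cite[Section 3]{MP}, where the resulting subadditivity of the energy is used for $f(t)=t^p$.

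Second, \cite{J} relies on the tail minimizing operator and the concentration-compactness results of \cite{BT}. The alternative developed in \cite{ZZ,Z} for maxima of $V$ uses a penalization and a decay estimate. We use only the elementary inequality \eqref{small}. It gives compactness directly, and together with the IMS localization formula \cite{Si} it gives the lower energy bound.

Third, the two surjectivity lemmas of \cite{J} and the doubling of the parameter space are replaced by the following consequence of the K\"unneth formula. (For single peaks, the product of $\M$ with an interval is used in a related way in \cite{CJT}.)

\begin{lem}\label{top}
Assume {\rm(M1)} or {\rm(M2)}. There is $q=(q_1,\dots,q_\ell)\in\M^\ell$, with distinct entries, that has the following property. Let $Q\subset\R^\ell$ be a closed cube centered at $\mathbf 1=(1,\dots,1)$, and let $\Phi_\tau:\M^\ell\times Q\to\M^\ell\times\R^\ell$, $0\le\tau\le1$, be a homotopy such that
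\[
\Phi_0(z,s)=(z,s-\mathbf 1),\qquad \Phi_\tau(z,s)\ne(q,0)\ \text{ whenever }s\in\partial Q.
\]
Then $\Phi_1$ takes the value $(q,0)$.
\end{lem}

Apart from textbook material, we quote only the three classical facts about the autonomous equation collected in Lemma \ref{known}.

Section \ref{s2} sets up the neighborhood in which we work, and Section \ref{s3} proves compactness there. The upper and lower energy bounds are in Section \ref{s4}. Theorem \ref{main} is proved in Section \ref{s5}, and Lemma \ref{top} in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}
Balls $B(x,r)$ are open, $B_r=B(0,r)$, and $N_\beta(\M)=\{x\mid\dist(x,\M)\le\beta\}$. We write
\[
\|u\|^2=\int_{\R^N}|\nabla u|^2+V_0u^2,\qquad |u|_D=\|u\|_{L^{p+1}(D)},
\]
and fix $C_1$ with $|u|_{\R^N}\le C_1\|u\|$. For $y\in(\R^N)^\ell$ let $\xi(y)=\min_{i\ne j}|y_i-y_j|$, with $\xi=\infty$ if $\ell=1$. Constants $C$ do not depend on $\e\in(0,1]$.

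We redefine $f(t)=0$ for $t\le0$, which preserves $f\in C^1$. Let $u\in H^1(\R^N)\setminus\{0\}$ solve $-\Delta u+b(x)u=f(u)$ with $V_0\le b\le\sup V$. By the maximum principle and standard subcritical regularity, $u$ is positive and vanishes at infinity, and its $C^{1,1/2}(\R^N)$ norm is bounded in terms of $\|u\|$.

\subsection{Limit problems}
For $\mu\ge m$ put
\[
L_\mu(u)=\int\tfrac12|\nabla u|^2+\tfrac\mu2u^2-F(u),\qquad
P_\mu(u)=N\int\big(F(u)-\tfrac\mu2u^2\big)-\tfrac{N-2}2\int|\nabla u|^2,
\]
so that $NL_\mu(u)=\|\nabla u\|_{L^2}^2-P_\mu(u)$. Let $E$ be the infimum of $L_m$ over the positive solutions of \eqref{lim}.

\begin{lem}\label{known}
\begin{enumerate}[\rm(i)]
\item {\rm\cite{BL}} The infimum $E$ is positive and attained. Every solution $W\in H^1(\R^N)$ of $-\Delta W+\mu W=f(W)$ satisfies $P_\mu(W)=0$.
\item {\rm\cite{JT}} If $u\in H^1(\R^N)\setminus\{0\}$, $u\ge0$ and $P_m(u)=0$, then $L_m(u)\ge E$.
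\item {\rm\cite{GNN,LN}} Every positive solution $W\in H^1(\R^N)$ of $-\Delta W+\mu W=f(W)$ is radially symmetric about some point, and its radial derivative is negative away from that point.
\end{enumerate}
\end{lem}

Part (iii) applies because $t\mapsto f(t)-\mu t$ is $C^1$ with negative derivative at $0$.

\begin{lem}\label{poh}
If $\mu\ge m$, $u\ne0$ and $P_\mu(u)=0$, then $L_\mu(u)\ge E$. The inequality is strict if $\mu>m$.
\end{lem}
\begin{proof}
We have $u_+\ne0$ and $P_m(u_+)\ge P_\mu(u_+)\ge P_\mu(u)=0$. Hence $P_m(u_+(\cdot/s))=0$ for some $s\in(0,1]$, and $s<1$ if $\mu>m$. Lemma \ref{known}(ii) gives $NE\le s^{N-2}\|\nabla u_+\|_{L^2}^2\le s^{N-2}NL_\mu(u)$.
\end{proof}

Let $S$ be the set of positive radial solutions of \eqref{lim} with energy $E$. Each $U\in S$ has $\|\nabla U\|_{L^2}^2=NE$ and
\begin{equation}\label{dil}
L_m(U(\cdot/s))=g(s)E,\qquad P_m(U(\cdot/s))=\tfrac{N(N-2)}2E\,(s^N-s^{N-2}).
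\end{equation}
Here $g(s)=\frac12\big(Ns^{N-2}-(N-2)s^N\big)$, so $g(1)=1$ and $g(s)<1$ for all other $s>0$. The set $S$ is bounded in $H^1(\R^N)$, since
\[
m\|U\|_{L^2}^2\le\int f(U)U\le\tfrac m2\|U\|_{L^2}^2+C\|\nabla U\|_{L^2}^{2N/(N-2)}.
\]
By radial monotonicity it follows that $U(x)\le C|x|^{-N/2}$ for all $U\in S$.

\subsection{Euclidean neighborhood retracts}
Fix $q$ as in Lemma \ref{top}, and $\beta_1>0$ such that the balls $B(q_j,3\beta_1)$ are disjoint and contained in $O$. The set $\M$ is compact and locally contractible, so it is a retract of one of its neighborhoods \cite[Theorem A.7]{H}. Hence we can fix $\beta\in(0,\beta_1)$ with $N_{2\beta}(\M)\subset O$ and a retraction
\[
\omega:N_{2\beta}(\M)\to\M\quad\text{such that}\quad|\omega(x)-x|\le\beta_1 .
\]

\subsection{Functional setting}
The function $v(x)=u(x/\e)$ solves \eqref{SPP} whenever $u$ is a nonzero critical point of the $C^1$ functional
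\[
I_\e(u)=\int\tfrac12|\nabla u|^2+\tfrac12V(\e x)u^2-F(u),\qquad u\in H^1(\R^N).
\]
By (f1) and (f2), $|f(t)|\le k(t)|t|$ with $k(t)=V_0/4+C_0|t|^{p-1}$. Define $a>0$ by $C_0C_1^2(4a)^{p-1}=1/4$. H\"older's inequality gives, for $u,v\in H^1(\R^N)$,
\begin{equation}\label{small}
\int k(u)v^2\le\tfrac12\|v\|^2\qquad\text{if}\quad |u|_{\{v\ne0\}}\le4a.
\end{equation}
Each $U\in S$ satisfies $\|U\|^2\le\int k(U)U^2$, and therefore $|U|_{\R^N}>4a$. Since $S$ is bounded in $L^2$ and decays uniformly, we can fix $R\ge1$ such that
\[
|U|_{\R^N\setminus B_R}\le\frac a{2\ell},\qquad |U|_{B_R}\ge3a\qquad\text{for all }U\in S.
\]
Put $\rho=a/(6C_1)$. Call $y\in(\R^N)^\ell$ \emph{admissible} if $\xi(y)\ge8R$ and $\e y_j\in N_\beta(\M)$ for all $j$. We set
\[
d_\e(u)=\inf\Big\{\Big\|u-\sum_{j=1}^\ell U_j(\cdot-y_j)\Big\|\ \Big|\ U_j\in S,\ y\text{ admissible}\Big\},\qquad
Z_\e=\{u\mid d_\e(u)<3\rho\}.
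\]
The sets $Z_\e$ are bounded uniformly in $\e$. An admissible $y$ is a \emph{center} of $u$ if $\|u-\sum U_j(\cdot-y_j)\|<3\rho$ for some $U_j\in S$. In that case the triangle inequality gives
\begin{equation}\label{mass}
|u|_{B(y_j,R)}\ge2a\ \text{ for all }j,\qquad |u|_{\R^N\setminus\bigcup_jB(y_j,R)}\le a.
\end{equation}
In particular, the continuous function $\hat u(x)=|u|_{B(x,R)}$ satisfies
\begin{equation}\label{hat}
\hat u(y_j)\ge2a\ \text{ for all }j,\qquad\hat u\le a\ \text{ outside }\textstyle\bigcup_jB(y_j,2R).
\end{equation}

\subsection{Local centers of mass}
We use a local version of the barycenter of \cite{BW}. For $u\in Z_\e$ with center $y$, let $\Upsilon(u)$ be the set of the $\ell$ points
\begin{equation}\label{bary}
\frac{\int_{B(y_j,2R)}x\,(\hat u-a)_+\,dx}{\int_{B(y_j,2R)}(\hat u-a)_+\,dx}\in B(y_j,2R),\qquad j=1,\dots,\ell .
\end{equation}
By \eqref{hat} these balls cover $\{\hat u>a\}$, and two points of this set lie in the same ball exactly when their distance is less than $4R$. So $\Upsilon(u)$ does not depend on the choice of $y$. A center of $u$ is also a center of all nearby functions. Hence $\Upsilon$ is a continuous map from $Z_\e$ to the space of $\ell$-point subsets of $\R^N$.

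\section{A gradient estimate for the energy functional}\label{s3}

\begin{lem}\label{tail}
If $u\in Z_\e$ has center $y$ and $\lambda\ge R$, then
\[
\int_{\R^N\setminus\bigcup_jB(y_j,2\lambda)}u^2\le C\big(\|I_\e'(u)\|+\lambda^{-2}\big).
\]
\end{lem}
\begin{proof}
Take $\zeta:\R^N\to[0,1]$ with $|\nabla\zeta|\le1/\lambda$, equal to $0$ on $\bigcup B(y_j,\lambda)$ and to $1$ outside $\bigcup B(y_j,2\lambda)$. By \eqref{small} and \eqref{mass},
\[
I_\e'(u)(\zeta^2u)\ge\|\zeta u\|^2-\int|\nabla\zeta|^2u^2-\int k(u)(\zeta u)^2\ge\tfrac12\|\zeta u\|^2-C\lambda^{-2}.
\]
The left side is at most $C\|I_\e'(u)\|$.
\end{proof}

We shall use the following observation twice. Let $u_n$ and $w_n$ be bounded in $H^1$, with $w_n\to0$ in $L^2$. Then $w_n\to0$ in $L^{p+1}$ by interpolation, so $\int(|u_n|+|f(u_n)|)|w_n|\to0$. Consequently
\begin{equation}\label{strong}
\int\nabla u_n\cdot\nabla w_n\to0\qquad\text{if }\ I'_{\e_n}(u_n)\to0\ \text{ or }\ L_\mu'(u_n)=0.
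\end{equation}

\begin{lem}\label{PS}
For fixed $\e$, every sequence $u_n\in Z_\e$ with $I_\e'(u_n)\to0$ has a convergent subsequence.
\end{lem}
\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$. The centers stay bounded, so $u_n\to u$ in $L^2$ by Lemma \ref{tail} and Rellich's theorem. Now apply \eqref{strong} with $w_n=u_n-u$.
\end{proof}

\begin{prop}\label{comp}
Let $\e_n\to0$ and let $u_n\in Z_{\e_n}$ have center $y^n$. Suppose that $I_{\e_n}'(u_n)\to0$ and $\limsup I_{\e_n}(u_n)\le\ell E$. Then there are $W_j\in S$ and $c_j\in B_{2R}$ such that, along a subsequence,
\[
\xi(y^n)\to\infty,\qquad\dist(\e_ny_j^n,\M)\to0,\qquad\Big\|u_n-\sum_{j=1}^\ell W_j(\cdot-y_j^n-c_j)\Big\|\to0.
\]
\end{prop}
\begin{proof}
We may assume that $\e_ny_j^n\to z_j\in O$ and that $u_n(\cdot+y_j^n)\to v_j$ weakly in $H^1$ and strongly in $L^{p+1}_{\rm loc}$. Then $L'_{\mu_j}(v_j)=0$ with $\mu_j=V(z_j)\ge m$. By \eqref{hat}, $\hat v_j(0)\ge2a$ and $\hat v_j\le a$ on $\partial B_{2R}$. In particular $v_j\ne0$, and Lemma \ref{known}(iii) gives $v_j=W_j(\cdot-c_j)$ with $W_j$ positive, radial and decreasing.

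\emph{Step 1: the bumps separate.} The convolution $\hat v_j^{\,p+1}=v_j^{p+1}*1_{B_R}$ is a nonincreasing function of $|x-c_j|$. So the set $\{\hat v_j\ge2a\}$ is convex and contains $0$ and $c_j$. It misses $\partial B_{2R}$, and hence lies in $B_{2R}$. Thus $c_j\in B_{2R}$. If $y_i^n-y_j^n$ had a finite limit point $e$ for some $i\ne j$, then $\hat v_j(e)\ge2a$ and $|e|\ge8R$, which is impossible. Therefore $\xi(y^n)\to\infty$.

\emph{Step 2: strong convergence.} Put $w_n=u_n-\sum_jv_j(\cdot-y_j^n)$. For fixed $\lambda$, Step 1 shows that the $L^2$ norm of $w_n$ on $\bigcup B(y_j^n,2\lambda)$ tends to $0$. Using Lemma \ref{tail} on the complement and letting $\lambda\to\infty$, we get $w_n\to0$ in $L^2(\R^N)$. Apply \eqref{strong} to $u_n$ and to each $v_j(\cdot-y_j^n)$, and subtract. This gives $\|w_n\|\to0$.

\emph{Step 3: the energy.} By Steps 1 and 2, $\sum_jL_{\mu_j}(W_j)=\lim I_{\e_n}(u_n)\le\ell E$. Lemma \ref{poh} then forces $\mu_j=m$ and $L_m(W_j)=E$ for all $j$. That is, $z_j\in\M$ and $W_j\in S$.
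\end{proof}

\begin{cor}\label{grad}
There is $\nu>0$ such that $\|I_\e'(u)\|\ge\nu$ whenever
\[
\e<\nu,\qquad\rho\le d_\e(u)<3\rho,\qquad I_\e(u)\le\ell E+\nu .
\]
\end{cor}
\begin{proof}
Otherwise Proposition \ref{comp} applies to a sequence with $d_{\e_n}(u_n)\ge\rho$. But $(y_j^n+c_j)_j$ is admissible for large $n$, so $d_{\e_n}(u_n)\to0$ along a subsequence.
\end{proof}

\section{An initial path and an intersection property}\label{s4}

\subsection{An initial path}
Fix $U\in S$, and write $U(t)$ for its value on $|x|=t$. For $y\in(\R^N)^\ell$ and $s\in[\frac12,\frac32]^\ell$ put
\[
U_j=U\Big(\frac{\cdot-y_j}{s_j}\Big),\qquad\Gamma(y,s)=\max_{1\le j\le\ell}U_j .
\]
The map $\Gamma$ is continuous into $H^1(\R^N)$, because the lattice operations are continuous there. Choose $\sigma\in(0,\frac12)$ and $r\ge8R$ such that, for $|t-1|\le\sigma$,
\begin{equation}\label{choice}
\|U(\cdot/t)-U\|<\frac\rho{2\ell},\qquad\|U(\cdot/t)\|_{H^1(\R^N\setminus B_{r/4})}<\frac\rho{2\ell},
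\end{equation}
where the second norm is $\|\cdot\|$ restricted to the indicated set. We also take $r$ so large that $F(t)\le\frac m4t^2$ for $0\le t\le U(r/6)$. Let $Q=[1-\sigma,1+\sigma]^\ell$.

\begin{lem}\label{max}
Let $s\in Q$ and $\xi(y)\ge r$. Then
\begin{enumerate}[\rm(i)]
\item $\|\Gamma(y,s)-\sum_jU_j\|\le\sum_j\|U_j\|_{H^1(\R^N\setminus B(y_j,\xi(y)/4))}$;
\item $L_m(\Gamma(y,s))\le E\sum_jg(s_j)$;
\item $L_m(\Gamma(y,s))\le\ell E-\frac m4\vol(B_{r/4})\,U(3r)^2$ if $\xi(y)=r$.
\end{enumerate}
\end{lem}
\begin{proof}
Partition $\R^N$ into sets $\Omega_j$ on which $j$ is the first index minimizing $|x-y_j|/s_j$. Then $\Gamma=U_j$ and $\nabla\Gamma=\nabla U_j$ almost everywhere on $\Omega_j$. If $x\in\Omega_i$ with $i\ne j$, then $|x-y_i|\le3|x-y_j|$, so $\xi(y)\le4|x-y_j|$. Hence $B(y_j,\xi(y)/4)\subset\Omega_j$, and (i) follows.

The same inclusion gives $U_j\le U(r/6)$ outside $\Omega_j$. Therefore, by \eqref{dil},
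\begin{align*}
L_m(\Gamma)&=\sum_jL_m(U_j)-\sum_j\int_{\R^N\setminus\Omega_j}\tfrac12|\nabla U_j|^2+\tfrac m2U_j^2-F(U_j)\\
&\le E\sum_jg(s_j)-\frac m4\sum_j\int_{\R^N\setminus\Omega_j}U_j^2 .
\end{align*}
This proves (ii). If $|y_i-y_j|=r$, the ball $B(y_i,r/4)$ is disjoint from $\Omega_j$, and $U_j\ge U(3r)$ on it. This proves (iii).
\end{proof}

Our initial path is $\gamma_\e(z,s)=\Gamma(z/\e,s)$ for $(z,s)\in\M^\ell\times Q$. Put
\[
A_\e=\{(z,s)\in\M^\ell\times Q\mid\xi(z)\ge r\e\},\qquad
\partial A_\e=\{(z,s)\in A_\e\mid\xi(z)=r\e\text{ or }s\in\partial Q\}.
\]
By \eqref{choice} and Lemma \ref{max}(i),
\begin{equation}\label{start}
d_\e(\gamma_\e(z,s))<\rho\ \text{ and }\ z/\e\text{ is a center of }\gamma_\e(z,s),\qquad\text{for }(z,s)\in A_\e .
\end{equation}
By Lemma \ref{max}(ii) and (iii), we have $L_m\circ\gamma_\e\le\ell E$ on $A_\e$ and $L_m\circ\gamma_\e\le\ell E-2\delta$ on $\partial A_\e$, for some $\delta>0$ independent of $\e$. We decrease $\delta$ so that $\delta\le\nu$ and $4\delta<\nu\rho$. Since $\Gamma^2\le\sum U_j^2$, dominated convergence gives
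\[
|I_\e\circ\gamma_\e-L_m\circ\gamma_\e|\le\frac\ell2\int\sup_{x'\in\M}|V(x'+\e x)-m|\;U(x/2)^2\,dx\to0 .
\]
Thus $b_\e=\max_{A_\e}I_\e\circ\gamma_\e$ satisfies $\limsup_{\e\to0}b_\e\le\ell E$, and for small $\e$
\begin{equation}\label{upper}
b_\e\le\ell E+\delta,\qquad I_\e\circ\gamma_\e\le\ell E-\delta\ \text{ on }\partial A_\e .
\end{equation}

\subsection{An intersection property}
Take $\theta_j\in C_0^\infty(B(q_j,3\beta_1),[0,\frac\pi2])$ equal to $\frac\pi2$ on $B(q_j,2\beta_1)$, and set
\[
\chi_j(x)=\sin\theta_j(\e x)\quad(1\le j\le\ell),\qquad\chi_0(x)=\cos\sum_{j=1}^\ell\theta_j(\e x).
\]
Then $\sum_{j=0}^\ell\chi_j^2=1$ and $|\nabla\chi_j|\le C\e$.

\begin{lem}\label{lower}
Suppose that $u\in Z_\e$ has a center $y$ such that $B(y_j,R)\subset B(q_j/\e,2\beta_1/\e)$ and $P_m(\chi_ju)=0$ for $1\le j\le\ell$. Then $I_\e(u)\ge\ell E-C\e^2$.
\end{lem}
\begin{proof}
Put $u_j=\chi_ju$ for $0\le j\le\ell$, and $\chi=\sum_{j\ge1}\chi_j$. The IMS identity reads
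\[
\sum_{j=0}^\ell|\nabla u_j|^2=|\nabla u|^2+u^2\sum_{j=0}^\ell|\nabla\chi_j|^2 .
\]
The functions $\chi_1,\dots,\chi_\ell$ have disjoint supports, so $0\le1-\chi\le1-\chi^2=\chi_0^2$ and
\[
\Big|F(u)-\sum_{j=1}^\ell F(u_j)\Big|=|F(u)-F(\chi u)|\le(1-\chi)k(u)u^2\le k(u)u_0^2 .
\]
Since $V(\e x)\ge m$ on those supports, we obtain
\[
I_\e(u)\ge\sum_{j=1}^\ell L_m(u_j)+\Big(\tfrac12\|u_0\|^2-\int k(u)u_0^2\Big)-C\e^2 .
\]
On $B(y_j,R)$ we have $u_0=0$ and $u_j=u$. So the bracket is nonnegative by \eqref{small} and \eqref{mass}. Also $u_j\ne0$ for $j\ge1$, and hence $L_m(u_j)\ge E$ by Lemma \ref{poh}.
\end{proof}

\begin{prop}\label{inter}
The following holds for all small $\e$. Let $\eta:[0,1]\times A_\e\to Z_\e$ be continuous, with $\eta(\tau,z,s)=\gamma_\e(z,s)$ whenever $\tau=0$ or $(z,s)\in\partial A_\e$. Then
\[
\max_{(z,s)\in A_\e}I_\e(\eta(1,z,s))\ge\ell E-C\e^2,
\]
where $C$ is the constant of Lemma \ref{lower}.
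\end{prop}
\begin{proof}
We assume $5R\e\le\beta$ and $r\e<\xi(q)$. By \eqref{start} and \eqref{bary}, the points of $\Upsilon(\gamma_\e(z,s))$ can be ordered continuously on $A_\e$, the $j$-th one lying in $B(z_j/\e,2R)$. The ordered $\ell$-tuples of distinct points form a covering space of the unordered ones. By homotopy lifting, this ordering extends to a continuous ordering $\Upsilon_1(\tau,z,s),\dots,\Upsilon_\ell(\tau,z,s)$ of $\Upsilon(\eta(\tau,z,s))$, which is independent of $\tau$ on $\partial A_\e$. Put
\[
X_j(\tau,z,s)=z_j+\e\Upsilon_j(\tau,z,s)-\e\Upsilon_j(0,z,s).
\]
A suitably ordered center $y$ of $\eta(\tau,z,s)$ satisfies
\begin{equation}\label{track}
|X_j(\tau,z,s)-\e y_j|\le4R\e\qquad\text{for all }j.
\end{equation}
In particular $X_j\in N_{2\beta}(\M)$. Moreover $X_j=z_j$ if $\tau=0$ or $(z,s)\in\partial A_\e$. We may therefore extend $X_j$ and $\eta$ continuously to $[0,1]\times\M^\ell\times Q$ by setting $X_j=z_j$ and $\eta=\gamma_\e$ where $\xi(z)<r\e$. Define
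\begin{gather*}
\Pi_j(z,s)=P_m\big(\chi_j\,\eta(1,z,s)\big),\\
\Phi_\tau(z,s)=\Big(\big(\omega(X_j(\tau,z,s))\big)_{j=1}^\ell,\ \tau\,\Pi(z,s)+(1-\tau)(s-\mathbf 1)\Big).
\end{gather*}

We check the hypotheses of Lemma \ref{top}. Clearly $\Phi_0(z,s)=(z,s-\mathbf 1)$. If $s\in\partial Q$, the first component of $\Phi_\tau(z,s)$ is $z$, so only $z=q$ has to be considered. Then $\eta(1,q,s)=\gamma_\e(q,s)$, and Lemma \ref{max}(i) gives
\[
\Big\|\chi_j\gamma_\e(q,s)-U\Big(\frac{\cdot-q_j/\e}{s_j}\Big)\Big\|\to0\qquad\text{as }\e\to0,\text{ uniformly in }s.
\]
Choose $j$ with $s_j=1\pm\sigma$. By \eqref{dil}, $\Pi_j(q,s)$ has the sign of $s_j-1$ once $\e$ is small, independently of $\eta$. Hence $\Phi_\tau(q,s)\ne(q,0)$.

Lemma \ref{top} now yields $(z,s)$ with $\Phi_1(z,s)=(q,0)$. This point lies in $A_\e$, since otherwise $z=q$ and $\xi(q)<r\e$. Let $u=\eta(1,z,s)$. Then $P_m(\chi_ju)=0$ for $1\le j\le\ell$. By \eqref{track} and the choice of $\omega$, $u$ has a center with $|\e y_j-q_j|\le\beta_1+4R\e\le2\beta_1-R\e$. So Lemma \ref{lower} applies to $u$.
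\end{proof}

\section{Deformation argument}\label{s5}

\begin{prop}\label{exist}
For all small $\e$, the functional $I_\e$ has a critical point in the closed set
\[
K_\e=\{u\mid d_\e(u)\le2\rho,\ I_\e(u)\le b_\e\}.
\]
\end{prop}
\begin{proof}
Fix $\e<\nu$ so small that \eqref{upper} and Proposition \ref{inter} hold, with $C\e^2<\delta/2$. Suppose that $K_\e$ contains no critical point. By Lemma \ref{PS}, $\|I_\e'\|\ge\kappa$ on $K_\e$ for some $\kappa>0$. Normalizing a pseudo-gradient field \cite[Lemma 2.2]{Wi}, we obtain a locally Lipschitz field $G$ on $\{I_\e'\ne0\}$ with $\|G\|=1$ and $I_\e'(u)G(u)\ge\frac12\|I_\e'(u)\|$. For $(z,s)\in A_\e$ consider
\[
\dot\eta=-\varphi(\eta)G(\eta),\qquad\eta(0)=\gamma_\e(z,s),\qquad\text{where }\varphi(u)=(I_\e(u)-\ell E+\delta)_+ .
\]
By \eqref{upper}, $\varphi(\eta(0))\le2\delta$, and the orbits starting from $\partial A_\e$ are constant. Along every orbit,
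\begin{equation}\label{flow}
\frac d{d\tau}\varphi(\eta)\le-\tfrac12\|I_\e'(\eta)\|\,\|\dot\eta\|,\qquad\|\dot\eta\|=\varphi(\eta)\le2\delta .
\end{equation}
Each orbit starts in $\{d_\e<\rho\}$ by \eqref{start}. To reach $\{d_\e=2\rho\}$ it would have to travel a length at least $\rho$ in the region of Corollary \ref{grad}. By \eqref{flow} this would lower $\varphi$ by at least $\nu\rho/2>2\delta$, which is impossible.

So the orbits stay in $K_\e$ and exist for all $\tau\ge0$, and \eqref{flow} gives $\varphi(\eta(\tau))\le2\delta e^{-\kappa\tau/2}$. For large $T$ we get $I_\e(\eta(T))\le\ell E-\delta/2$ for all $(z,s)\in A_\e$. This contradicts Proposition \ref{inter}, applied to $\tau\mapsto\eta(T\tau)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $u_\e\in K_\e$ be a critical point and $y^\e$ a center of it. By \eqref{mass}, $u_\e\ne0$, so $v_\e=u_\e(\cdot/\e)$ solves \eqref{SPP}. Let $x_\e^j/\e$ be a maximum point of $u_\e$ on the closure of $B(y_j^\e,2R)$.

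Take any sequence $\e\to0$. Since $\limsup b_\e\le\ell E$, we may pass to the subsequence given by Proposition \ref{comp}. The difference $u_\e-\sum_jW_j(\cdot-y_j^\e-c_j)$ tends to $0$ in $H^1$ and is bounded in $C^{1,1/2}(\R^N)$, so it tends to $0$ in $C^1(\R^N)$. The point $c_j\in B_{2R}$ is the only maximum point of $W_j(\cdot-c_j)$. Hence $x_\e^j/\e-y_j^\e\to c_j$, and $x_\e^j$ is a local maximum point of $v_\e$ for small $\e$. The three limits in the theorem now follow from Proposition \ref{comp} along the subsequence. As the sequence was arbitrary, the first two hold as $\e\to0$.

It remains to count the peaks. Let $x_\e$ be any local maximum point of $u_\e$. Then $f(u_\e(x_\e))\ge V_0u_\e(x_\e)$, because otherwise $\Delta u_\e>0$ near $x_\e$. By (f1), $u_\e(x_\e)$ is bounded away from $0$. So along a further subsequence $x_\e-x_\e^j/\e$ converges for some $j$. The limit is a critical point of $W_j$, and hence equals $0$ by Lemma \ref{known}(iii). Thus every local maximum point of $v_\e$ is within $o(\e)$ of some $x_\e^j$.

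Finally, suppose that $V$ is locally H\"older continuous. By Schauder estimates, $u_\e(\cdot+x_\e^j/\e)\to W_j$ in $C^2_{\rm loc}$. We have $\Delta W_j(0)<0$, since otherwise the constant $W_j(0)$ would solve the same equation and touch $W_j$ from above, against the strong maximum principle. So $D^2W_j(0)=N^{-1}\Delta W_j(0)\,{\rm Id}$ is negative definite. Hence $u_\e$ is strictly concave on a ball of fixed radius about $x_\e^j/\e$, and $v_\e$ has no local maximum points other than $x_\e^1,\dots,x_\e^\ell$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{top}]
Homology is taken with coefficients in $\Z_2$. There is a class $\alpha\in H_d(\M)$ whose image in $H_d(\M,\M\setminus\{x\})$ is nonzero for infinitely many $x\in\M$. Under (M2), the fundamental class has this property at every point \cite[Theorem 3.26]{H}. Under (M1), take any $\alpha\ne0$ and write it as a sum of distinct $d$-simplices of a triangulation. The interior of one of these simplices is open in $\M$, because $\dim\M=d$. For $x$ in this interior, excision shows that $\alpha$ maps to the generator of $H_d(\M,\M\setminus\{x\})$. Let $q_1,\dots,q_\ell$ be distinct points with this property.

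Put $Y=\M^\ell\times\R^\ell$ and $Y'=Y\setminus\{(q,0)\}$. The pair $(Y,Y')$ is the product of the pairs $(\M,\M\setminus\{q_j\})$ and $(\R^\ell,\R^\ell\setminus\{0\})$, whose subspaces are open. By the K\"unneth formula over a field \cite[Section 5.3]{Sp}, the cross product is an isomorphism
\[
\bigotimes_{j=1}^\ell H_*(\M,\M\setminus\{q_j\})\otimes H_*(\R^\ell,\R^\ell\setminus\{0\})\longrightarrow H_*(Y,Y').
\]
Let $[Q]$ generate $H_\ell(Q,\partial Q)$. By naturality, $\Phi_0$ sends $\alpha\times\dots\times\alpha\times[Q]$ to a product of nonzero classes, which is nonzero in $H_*(Y,Y')$. The maps $\Phi_\tau$ form a homotopy of maps of pairs $(\M^\ell\times Q,\M^\ell\times\partial Q)\to(Y,Y')$, so $\Phi_1$ is nonzero in homology as well. Hence its image is not contained in $Y'$.
\end{proof}

\end{document}
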